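\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\step}[2]{\par\medskip\noindent\textsc{Step #1} (#2).\ }

\title{Short cycles of growing random regular graphs\\ by a forward coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Superimpose $d$ independent random permutations, each growing by the Chinese Restaurant Process, to obtain a growing random graph of degree $2d$. Johnson and Pal proved that its short cycle counts, and with them its polynomial linear eigenvalue statistics, are described in the limit by Yule processes with immigration. We give a short proof of this theorem. The jump rates of the cycle counts differ from those of the limit by an error that is integrable in time, so the two processes can be coupled directly. The only estimates needed are first moments of subgraph counts; no Poisson approximation theorem or time reversal is used. For cycles of bounded length, the argument gives convergence in total variation on the whole time half-line.

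\medskip\noindent
\emph{AMS subject classifications.} 60B20, 05C80.\\
\emph{Key words.} Random regular graphs, Chinese restaurant process, Yule process, coupling.
\end{abstract}

\section{Introduction}

The graphs in this paper may have loops and parallel edges. Permutations $\pi_1,\dots,\pi_d$ of $[n]=\{1,\dots,n\}$ define such a graph: for each $i\in[d]$ and $x\in[n]$, draw an edge of \emph{color} $i$ from $x$ to $\pi_i(x)$. If directions are ignored and loops count twice, every vertex has degree $2d$. Independent uniform permutations give the \emph{permutation model} of a random regular graph.

Borodin \cite{Bor} showed that the eigenvalues of the nested minors of a Wigner matrix fluctuate jointly like the Gaussian Free Field. In search of a sparse analogue, Johnson and Pal \cite{JP} let the permutation model grow one vertex at a time. They found that its eigenvalue fluctuations are governed by a Markov process in which short cycles appear at constant rates and then lengthen independently. Our purpose is to prove their theorem by a direct comparison of jump rates.

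\subsection{Main results}

For $i\geq1$, let $(\pi_i^{(n)},\,n\geq0)$ be independent Chinese Restaurant Processes (see Section~\ref{sec:crp}). Fix $d\geq1$, and let $G_n$ be the graph defined by $\pi_1^{(n)},\dots,\pi_d^{(n)}$, with $G_0$ empty. Independently, let $M_t$ start at $0$ and jump from $n-1$ to $n$ at rate $n$. Put $G(t)=G_{M_t}$, and write $C_k(g)$ for the number of cycles of length $k$ in a graph $g$.

Set $a(d,0)=0$ and, for $k\geq1$,
\begin{gather*}
a(d,k)=(2d-1)^k+d+(-1)^k(d-1),\\
\rho_k=\rho(d,k)=\frac{a(d,k)}{2k},\qquad
\mu_k=\mu(d,k)=\frac{a(d,k)-a(d,k-1)}{2}.
\end{gather*}
The limit is a system of particles on $\NN=\{1,2,\dots\}$. Site $k$ starts with a Poisson number of particles of mean $\rho_k$, and it receives immigrants according to a Poisson process of rate $\mu_k$. Each particle performs a \emph{Yule process}, jumping from $k$ to $k+1$ at rate $k$. All of these ingredients are independent. Let $N_k(t)$ be the number of particles at site $k$ at time $t$.

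The next three theorems contain Theorems 1, 3 and 5 of \cite{JP}, respectively. We write $\dtv$ for the total variation distance between the laws of two random objects.

\begin{thm}\label{thm:cycles}
The process $(N_k(t),\,k\in\NN,\,t\geq0)$ is Markov and stationary. For every $K\in\NN$,
\begin{equation}\label{eq:main}
\lim_{s\to\infty}\dtv\Bigl(\bigl(C_k(G(s+t))\bigr)_{k\leq K,\,t\geq0},\ \bigl(N_k(t)\bigr)_{k\leq K,\,t\geq0}\Bigr)=0.
\end{equation}
In particular, $(C_k(G(s+\cdot)),\,k\in\NN)$ converges in law to $(N_k,\,k\in\NN)$ in $D_{\RR^\infty}[0,\infty)$.
\end{thm}

Replacing $s$ by $s-T$ gives the same statement on $[-T,\infty)$, and hence convergence in law to the two-sided stationary process.

To vary the degree, let $C_{i,k}$ count the $k$-cycles that use only the colors $1,\dots,i$. These are the $k$-cycles of the graph of degree $2i$ formed by the first $i$ permutations. Note that $a(0,k)=0$.

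\begin{thm}\label{thm:joint}
As $s\to\infty$, the process $(C_{i,k}(G(s+\cdot)),\,i\in[d],\,k\in\NN)$ converges in law to a Markov process $(N_{i,k},\,i\in[d],\,k\in\NN)$. With $N_{0,k}=0$, the $d$ processes $(N_{i,k}-N_{i-1,k},\,k\in\NN)$ are independent. The $i$th one is a particle system as above, with initial means $\rho(i,k)-\rho(i-1,k)$ and immigration rates $\mu(i,k)-\mu(i-1,k)$.
\end{thm}

We turn to the spectrum. Let $\lambda_1,\dots,\lambda_n$ be the adjacency eigenvalues of $G_n$ divided by $2\sqrt{2d-1}$, and let $T_k$ be the Chebyshev polynomial with $T_k(\cos\theta)=\cos k\theta$. Following \cite{DJPP,JP}, put $\Gamma_0=1$ and
\[
\Gamma_k=2T_k+\frac{2d-2}{(2d-1)^{k/2}}\,1\{k\text{ even}\},\qquad k\geq1.
\]
For a polynomial $f=\sum_j b_j\Gamma_j$, define $\tr f(G_n)=\sum_{i=1}^n f(\lambda_i)-nb_0$. With $\mu_{\mathrm M}$ denoting the M\"obius function, let $f_0=1$ and
\[
f_k=\frac1{2k}\sum_{j\mid k}\mu_{\mathrm M}(k/j)\,(2d-1)^{j/2}\,\Gamma_j,\qquad k\geq1.
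\]
Since $f_k$ has degree $k$, these polynomials form a basis.

\begin{thm}\label{thm:eigen}
Both convergence statements of Theorem~\ref{thm:cycles} hold with $\tr f_k$ in place of $C_k$. Consequently, if $f=\sum_{k=0}^K c_kf_k$, then $\tr f(G(s+\cdot))$ converges in total variation to $\sum_{k=1}^K c_kN_k$.
\end{thm}

\subsection{Earlier work}

Poisson limits for words in independent random permutations go back to Nica \cite{Nica}; see also Linial and Puder \cite{LP}. Dumitriu, Johnson, Pal and Paquette \cite{DJPP} treated the cycles and eigenvalues of a single graph $G_n$. When $d=1$, the cycles of $G(t)$ are exactly the families of a birth process with immigration. For this embedding see Tavar\'e \cite{Tav} and Gnedin and Stark \cite{GS}, where the Poisson marking argument of our Lemma~\ref{lem:limit} also appears.

When $d\geq2$, the cycle counts are not Markov. Johnson and Pal \cite{JP} meet this difficulty by running time backward. Their proof requires a Poisson approximation at the terminal time, obtained by Stein's method; a limiting process indexed by words, together with its time reversal; and a bound on the long cycles that shrink into short ones. This approach is also presented in Johnson's thesis \cite[Chapter 4]{Joh}, and Ganguly and Pal \cite{GP} build on the reversed process.

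We work forward in time, where long cycles need not be tracked. The division of new cycles into grown and spontaneous ones, and the rates of each, come from the heuristic discussion in \cite[Section 3.1]{JP}. Our contribution is to turn that heuristic into a proof. The main observation is that, \emph{whatever} $G_{n-1}$ is, vertex $n$ creates a spontaneous cycle with a given word with probability at most $1/n$. On average this probability is $1/n-O(n^{-2})$. Hence it is within $O(n^{-2})$ of $1/n$ in $L^1$, and this error is summable. The Poisson marginals then come for free, because the limiting chain forgets its initial state.

The other tools are known. A count of exceptional walks at the newest vertex, like Lemma~\ref{lem:moments}(iii), is used for the eigenvalue statistics in \cite[Proposition 19]{JP}, and we borrow the word ``tangle'' from Friedman \cite{Fri}. Lemma~\ref{lem:coupling} is the basic coupling of jump processes \cite{Lig}, with a bound of the kind that Brown \cite{Bro} gave in terms of compensators. We do not revisit the estimate uniform in $d$ of \cite[Theorem 14]{JP}, or the Gaussian limit as $d\to\infty$ of \cite[Theorem 6]{JP}, which concerns the limiting process alone.

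\section{Preliminaries}

From now on $d$ and $K$ are fixed, and implied constants depend only on them. We write $\bC=(C_1,\dots,C_K)$, $\bN=(N_1,\dots,N_K)$ and $[n]_m=n(n-1)\cdots(n-m+1)$.

\subsection{One step of the Chinese Restaurant Process}\label{sec:crp}

The graph $G_n$ is obtained from $G_{n-1}$ as follows (see \cite[Section 3.1]{Pit}). Choose $U_1,\dots,U_d$ uniformly from $[n]$, independently of each other and of the past. If $U_i=n$, add a loop of color $i$ at $n$. Otherwise, \emph{split} the edge $U_i\to\pi_i^{(n-1)}(U_i)$ of color $i$, replacing it by the two edges $U_i\to n\to\pi_i^{(n-1)}(U_i)$ of that color. Every permutation of $[n]$ arises from exactly one pair $(\pi_i^{(n-1)},U_i)$, so the $\pi_i^{(n)}$ are independent and uniform. Conditionally on $G_{n-1}$, the following hold.
\begin{itemize}
\item[(a)] Each edge of $G_{n-1}$ is split with probability $1/n$.
\item[(b)] The predecessor and the successor of $n$ in color $i$ are each uniform on $[n]$, being bijective functions of $U_i$. Neighbors of $n$ in different colors are independent.
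\end{itemize}

\subsection{Words, cycles and tangles}

A walk may cross edges in either direction. We record a step along an edge of color $i$ by the letter $\pi_i$ if it goes forward and by $\pi_i^{-1}$ if it goes backward. A starting vertex and a word in these $2d$ letters determine a unique walk. A word $w=w_1\cdots w_k$ is \emph{reduced} if $w_{j+1}\neq w_j^{-1}$ for all $j<k$, and \emph{cyclically reduced} if also $w_1\neq w_k^{-1}$. Let $\Ww_k$ be the set of cyclically reduced words of length $k$. Put $\Ss_1=\Ww_1$ and $\Ss_k=\{w\in\Ww_k: w_1\neq w_k\}$ for $k\geq2$. For $k\geq2$, a word of $\Ww_k$ thus lies in $\Ss_k$ exactly when its first and last letters have different colors. We have
\begin{equation}\label{eq:words}
|\Ww_k|=a(d,k),\qquad |\Ss_k|=2\mu_k.
\end{equation}
Indeed, $|\Ww_k|$ is the trace of the $k$th power of the matrix $(1\{\beta\neq\alpha^{-1}\})_{\alpha,\beta}$ indexed by letters. This matrix acts as $2d-1$ on constants, as $1$ on the $d$-dimensional space of vectors that are odd under inversion, and as $-1$ on the $(d-1)$-dimensional space of even vectors with sum zero. The second formula follows because $u\mapsto uu_1$ is a bijection from $\Ww_{k-1}$ to $\Ww_k\setminus\Ss_k$ for $k\geq2$.

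A \emph{$k$-cycle} is a connected subgraph with $k$ edges and all degrees equal to two. It can be traversed in $2k$ ways, two from each vertex. These traversals are exactly the closed walks that have a word in $\Ww_k$ and visit $k$ distinct vertices. For $w\in\Ww_k$, let $A_{n,w}$ be the event that the walk in $G_n$ from vertex $n$ with word $w$ traverses a $k$-cycle.

A \emph{tangle} is a connected subgraph that has more edges than vertices and at most $2K+2$ edges. Let $\Bb_n$ be the event that vertex $n$ lies in a tangle of $G_n$.

\begin{lemma}\label{lem:moments}
For $n,k\geq1$ and $w\in\Ww_k$,
\begin{itemize}
\item[\textup{(i)}] $1-k^2/n\leq n\P[A_{n,w}]\leq1$;
\item[\textup{(ii)}] $\E C_k(G_n)\leq\rho_k$;
\item[\textup{(iii)}] $\P[\Bb_n]=O(n^{-2})$.
\end{itemize}
\end{lemma}

\begin{proof}
Prescribe $m\leq n$ distinct colored directed edges, $m_i$ of them of color $i$. If two of the same color share a head or share a tail, they cannot all be present. Otherwise, they are all present with probability $\prod_i1/[n]_{m_i}$, which lies between $n^{-m}$ and $1/[n]_m$.

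Part (i) is trivial for $n<k$. For $n\geq k$, there are $[n-1]_{k-1}$ mutually exclusive choices for the remaining vertices of the walk. Each prescribes $k$ edges, which are distinct and compatible because $w$ is cyclically reduced. Hence $1\geq n\P[A_{n,w}]\geq[n]_k/n^k\geq1-k^2/n$. By symmetry among the vertices, $2k\,\E C_k(G_n)=n\sum_{w\in\Ww_k}\P[A_{n,w}]$, which gives (ii).

Tangles fall into finitely many isomorphism types as colored directed graphs. A type with $v$ vertices and $m\geq v+1$ edges has at most $vn^{v-1}$ placements that use vertex $n$, and each is present with probability $O(n^{-m})$. This proves (iii).
\end{proof}

\section{The limiting process}

Particles have exponential holding times and never move down, so both the full system and its restriction $\bN$ are Markov. Let $e_1,\dots,e_K$ be the standard basis of $\ZZ^K$, and let $e_{K+1}=0$. The chain $\bN$ jumps from $x$ to $x+z$ at rate $q(x,z)$, where
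\begin{equation}\label{eq:q}
q(x,e_k)=\mu_k,\qquad q(x,e_{k+1}-e_k)=kx_k,\qquad 1\leq k\leq K,
\end{equation}
and all other rates vanish. It does not explode, since each particle causes at most $K+1$ jumps.

\begin{lemma}\label{lem:limit}
The process $(N_k,\,k\in\NN)$ is stationary. If $X$ is a chain with rates $q$ and $\E X_k(0)\leq\rho_k$ for all $k\leq K$, then for $u>0$,
\[
\dtv\bigl(X(u+\cdot),\,\bN\bigr)\leq\frac{2K}{u}\sum_{k=1}^K\rho_k.
\]
\end{lemma}

\begin{proof}
The starting sites and times of the particles form a Poisson point process, and their paths are independent marks. For fixed $t$, the $N_k(t)$ count the marked points in disjoint sets, so they are independent Poisson variables. Their means solve the triangular system
\[
m_k'=\mu_k+(k-1)m_{k-1}-km_k,\qquad m_k(0)=\rho_k,
\]
with $m_0=\rho_0=0$. Since $\mu_k=k\rho_k-(k-1)\rho_{k-1}$, the solution is constant. This proves stationarity.

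Now realize $X$ and $\bN$ as particle systems with the same immigrants following the same paths. They agree from the moment that the initial particles of both have left $[K]$. A particle leaves in mean time at most $K$, so it remains at time $u$ with probability at most $K/u$. The expected number of initial particles in the two systems is at most $2\sum_{k\leq K}\rho_k$. A union bound finishes the proof, as $\bN(u+\cdot)$ has the law of $\bN$.
\end{proof}

\section{Process convergence}

With its colors and directions retained, $G(t)$ is a nonexplosive Markov chain on a countable set. For $z\neq0$, let $r(g,z)$ be the total rate of its jumps from $g$ that change $\bC$ by $z$. Thus
\[
r(G_{n-1},z)=n\,\P[\Delta_n=z\mid G_{n-1}],\qquad\text{where }\Delta_n=\bC(G_n)-\bC(G_{n-1}).
\]
We measure the distance from the rates \eqref{eq:q} by
\[
\delta(g)=\sum_{z\neq0}\bigl|r(g,z)-q(\bC(g),z)\bigr|.
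\]

\begin{prop}\label{prop:rates}
We have $\E\,\delta(G_{n-1})=O(1/n)$.
\end{prop}

\begin{proof}
Call a cycle of $G_n$ through $n$ \emph{spontaneous} if it is a loop or if its two edges at $n$ have different colors. A \emph{hit} is a pair consisting of a cycle of $G_{n-1}$ and a split edge on it. For $k\leq K$, assign the increment $e_k$ to each spontaneous $k$-cycle and the increment $e_{k+1}-e_k$ to each hit on a $k$-cycle. Let $J_z$ be the number of these objects with increment $z$.

\step{1}{Reduction to the counts $J_z$}
Suppose that $\Bb_n$ does not occur. Then no cycle of $G_{n-1}$ of length $k\leq K$ has $j\geq2$ split edges, since it would become a tangle through $n$ with $k+1$ vertices and $k+j$ edges. So a hit on a $k$-cycle turns it into a nonspontaneous $(k+1)$-cycle through $n$. Each such $(k+1)$-cycle comes from exactly one hit, which is recovered by undoing the split. The cycles of $G_n$ that avoid $n$ are just the cycles of $G_{n-1}$ with no split edge. Therefore $\Delta_n=\sum_z zJ_z$, and $\sum_zJ_z$ is at most the number of cycles through $n$ of length at most $K+1$. This number is at most one, because the union of two such cycles is a tangle. We conclude that, outside $\Bb_n$,
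\[
J_z=1\{\Delta_n=z\}\qquad\text{for all }z\neq0.
\]
Whether or not $\Bb_n$ occurs, $\sum_zJ_z=O(1)$, since at most $d$ edges are split and at most $a(d,k)$ cycles of length $k$ pass through any vertex. Lemma~\ref{lem:moments}(iii) now gives
\begin{equation}\label{eq:reduction}
\E\sum_{z\neq0}\bigl|r(G_{n-1},z)-n\E[J_z\mid G_{n-1}]\bigr|=O\bigl(n\P[\Bb_n]\bigr)=O(1/n).
\end{equation}

\step{2}{Growth}
For $z=e_{k+1}-e_k$, property (a) of Section~\ref{sec:crp} gives the exact identity
\begin{equation}\label{eq:growth}
n\E[J_z\mid G_{n-1}]=kC_k(G_{n-1})=q(\bC(G_{n-1}),z).
\end{equation}

\step{3}{Immigration}
Every cycle through $n$ has two traversals from $n$, so
\[
J_{e_k}=\frac12\sum_{w\in\Ss_k}1_{A_{n,w}}.
\]
We claim that
\begin{equation}\label{eq:onesided}
\P[A_{n,w}\mid G_{n-1}]\leq1/n\qquad\text{for every }w\in\Ss_k.
\end{equation}
For $k=1$ this is immediate from property (b). For $k\geq2$, let $x$ and $y$ be the vertices reached from $n$ by the steps $w_1$ and $w_k^{-1}$. On $A_{n,w}$, the part of the walk from $x$ to $y$ avoids $n$. Thus $x\neq n$, and $y$ is the endpoint of the walk \emph{in $G_{n-1}$} from $x$ with the possibly empty word $w_2\cdots w_{k-1}$. This endpoint is determined by $G_{n-1}$ and $x$. But $w_1$ and $w_k$ have different colors, so by (b), $y$ is uniform on $[n]$ given $G_{n-1}$ and $x$. This proves \eqref{eq:onesided}.

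Because of \eqref{eq:onesided}, the absolute value below can be removed, and Lemma~\ref{lem:moments}(i) yields
\[
\E\bigl|1-n\P[A_{n,w}\mid G_{n-1}]\bigr|=1-n\P[A_{n,w}]\leq k^2/n.
\]
Summing over the $2\mu_k$ words of $\Ss_k$, we get
\[
\E\bigl|\mu_k-n\E[J_{e_k}\mid G_{n-1}]\bigr|\leq\mu_kk^2/n.
\]
Together with \eqref{eq:reduction} and \eqref{eq:growth}, this proves the proposition.
\end{proof}

\begin{lemma}\label{lem:coupling}
For each $u\geq0$, one can couple $G(u+\cdot)$ with a chain $X$ that has rates $q$ and starts from $\bC(G(u))$, in such a way that
\[
\P\bigl[X(t)\neq\bC(G(u+t))\text{ for some }t\geq0\bigr]\leq\int_u^\infty\E\,\delta(G(t))\,dt.
\]
\end{lemma}

\begin{proof}
We define a Markov chain on pairs $(g,x)$. When $x\neq\bC(g)$, the coordinates move independently. When $x=\bC(g)$, for each $z\neq0$ write $r=r(g,z)$ and $q=q(x,z)$, and let
\begin{itemize}
\item both $\bC(g)$ and $x$ change by $z$ at rate $\min(r,q)$;
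\item only $\bC(g)$ change by $z$ at rate $(r-q)^+$;
\item only $x$ change by $z$ at rate $(q-r)^+$.
\end{itemize}
In the first two cases, the new graph is drawn from those with counts $\bC(g)+z$, in proportion to the original rates. The graph makes its jumps that preserve $\bC$ alone, at their original rates.

In every state, each coordinate jumps at its own rates. Neither chain explodes, so this is a coupling. The pair leaves the set $\{x=\bC(g)\}$ at rate $\delta(g)$. Hence its first exit time $\tau$ satisfies $\P[\tau<\infty]=\E\int_0^\tau\delta(G(u+t))\,dt$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
The Markov property and stationarity were shown in Section 3. The time that $G(\cdot)$ spends at $G_{n-1}$ has mean $1/n$ and is independent of the graphs. By Proposition~\ref{prop:rates},
\[
\int_0^\infty\E\,\delta(G(t))\,dt=\sum_{n=1}^\infty\frac{\E\,\delta(G_{n-1})}{n}<\infty.
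\]
Take the chain $X$ of Lemma~\ref{lem:coupling} with $u=s/2$. By Lemma~\ref{lem:moments}(ii), it satisfies the hypothesis of Lemma~\ref{lem:limit}. Comparing both processes with $X(s/2+\cdot)$, we obtain
\[
\dtv\bigl(\bC(G(s+\cdot)),\,\bN\bigr)\leq\int_{s/2}^\infty\E\,\delta(G(t))\,dt+\frac{4K}{s}\sum_{k=1}^K\rho_k\longrightarrow0.
\]
This is \eqref{eq:main}.

Finally, metrize $\RR^\infty$ by $\sum_k2^{-k}\min(|x_k-y_k|,1)$. Setting the coordinates beyond $K$ to zero moves a path by at most $2^{-K}$ uniformly in time, and hence in the Skorokhod metric. By \eqref{eq:main}, the expectations of a bounded $1$-Lipschitz functional of the two full processes therefore differ by at most $2^{1-K}+o(1)$. Since $K$ is arbitrary, convergence in law follows.
\end{proof}

\subsection{Joint convergence across degrees}

The same argument can keep track of the word of each cycle. This recovers \cite[Theorem 16]{JP} and leads to Theorem~\ref{thm:joint}.

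A \emph{class} of length $k$ is an orbit $\omega\subseteq\Ww_k$ under rotation and the inversion $w\mapsto w_k^{-1}\cdots w_1^{-1}$. The words of the traversals of a cycle form a class. Let $C_\omega$ count the cycles of class $\omega$, and, with $|\cdot|$ denoting cardinality, put
\[
\rho_\omega=\frac{|\omega|}{2k},\qquad\mu_\omega=\frac{|\omega\cap\Ss_k|}{2}.
\]
Let $(N_\omega)$ be the particle system on classes with Poisson initial means $\rho_\omega$ and immigration rates $\mu_\omega$, in which each letter of each particle is doubled at rate one. That is, a particle jumps from $\eta$ to $\omega$ at rate $b(\eta,\omega)$, the number of positions in a fixed word of $\eta$ at which doubling the letter gives a word of $\omega$. The length of a particle is then a Yule process.

\begin{prop}\label{prop:classes}
Theorem~\ref{thm:cycles} holds for $(C_\omega)$ and $(N_\omega)$, with \eqref{eq:main} taken over the classes of length at most $K$.
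\end{prop}

\begin{proof}
Index the coordinates by these classes, and set $e_\omega=0$ for longer ones. In Lemma~\ref{lem:limit}, the only new point is that the means are constant. This amounts to
\[
k\rho_\omega=\mu_\omega+\sum_\eta\rho_\eta\,b(\eta,\omega)
\]
for $\omega$ of length $k$, which is clear for $k=1$. For $k\geq2$, the sum $\sum_\eta|\eta|\,b(\eta,\omega)$ counts the pairs of a word $u\in\Ww_{k-1}$ and a position whose doubling gives a word of $\omega$. By rotation, each of the $k-1$ positions contributes $|\{u:uu_1\in\omega\}|=|\omega\setminus\Ss_k|$. Dividing by $2(k-1)$ gives the identity.

Summing over $w\in\omega$ in the proof of Lemma~\ref{lem:moments}(ii) shows that $\E C_\omega(G_n)\leq\rho_\omega$. In Proposition~\ref{prop:rates}, assign $e_\omega$ to a spontaneous cycle of class $\omega$. Splitting an edge of a cycle doubles the corresponding letter; assign $e_\omega-e_\eta$ to a hit for which this doubling takes $\eta$ to $\omega$. Step 1 is unchanged. In Step 2, each edge of each cycle again contributes exactly one to $n\E[J_z\mid G_{n-1}]$ for its increment $z$, as its letter does to $q$. In Step 3, the sum runs over the $2\mu_\omega$ words of $\omega\cap\Ss_k$. Lemma~\ref{lem:coupling} and the proof of Theorem~\ref{thm:cycles} now apply as written.
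\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Define the \emph{level} of a class to be its largest color. Then $C_{i,k}$ is the sum of $C_\omega$ over the classes of length $k$ and level at most $i$. By Proposition~\ref{prop:classes}, these sums converge jointly to the corresponding sums $N_{i,k}$ of the $N_\omega$. Doubling preserves the level, so the particles of different levels form independent systems, and $N_{i,k}-N_{i-1,k}$ counts those of level $i$ and length $k$. Their lengths are independent Yule processes. Applying \eqref{eq:words} with $i$ and with $i-1$ colors gives the stated initial means and immigration rates.
\end{proof}

\section{Linear eigenvalue statistics}

Let $W_k(G_n)$ be the number of closed walks in $G_n$ with a word in $\Ww_k$. The link with the spectrum is the classical identity
\begin{equation}\label{eq:trace}
(2d-1)^{k/2}\sum_{i=1}^n\Gamma_k(\lambda_i)=W_k(G_n),\qquad k\geq1,
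\end{equation}
whose proof we recall in the Appendix. As in \cite{JP}, we combine it with M\"obius inversion.

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
Suppose that $G_n$ has no tangle, and let $k\leq K$. A walk counted by $W_k$ traces out a connected subgraph with at most $K$ edges and all degrees at least two. This subgraph has no more edges than vertices, so it is a cycle. The walk winds around it in one direction, so the length $j$ of the cycle divides $k$. Conversely, each $j$-cycle with $j\mid k$ carries $2j$ such walks. Hence $W_k=\sum_{j\mid k}2jC_j$. By \eqref{eq:trace} and M\"obius inversion, $\tr f_k(G_n)=C_k(G_n)$ for all $k\leq K$.

A tangle of $G_n$ that avoids $n$ is already present in $G_{n-1}$. By symmetry among the vertices and Lemma~\ref{lem:moments}(iii),
\[
\P[G_n\text{ has a tangle for some }n\geq m]\leq m\P[\Bb_m]+\sum_{n>m}\P[\Bb_n]=O(1/m).
\]
Since $M_s\to\infty$ almost surely, the probability that $\tr f_k(G(s+t))=C_k(G(s+t))$ for all $k\leq K$ and all $t\geq0$ tends to one. Thus \eqref{eq:main} holds for the $\tr f_k$, and convergence in $D_{\RR^\infty}[0,\infty)$ follows as before. The last assertion holds because $\tr$ is linear and $\tr f_0=0$.
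\end{proof}

\section*{Appendix: The trace identity}

We give the standard generating function proof of \eqref{eq:trace}. Put $D=2d-1$, and write $\Tr$ for the matrix trace. Let $R_k$ be the matrix whose $(x,y)$ entry counts the walks from $x$ to $y$ with a reduced word of length $k$. Then $R_0=I$, and $R_1=A$ is the adjacency matrix. Appending a letter shows that $R_1A=R_2+(D+1)I$ and $R_kA=R_{k+1}+DR_{k-1}$ for $k\geq2$. As formal power series, therefore,
\[
\sum_{k\geq0}R_kz^k=(1-z^2)(I-zA+Dz^2I)^{-1}.
\]
Every nonempty reduced word can be written uniquely, without cancellation, as $uvu^{-1}$ with $v$ nonempty and cyclically reduced. It gives as many closed walks as $v$ does, since conjugate permutations have equally many fixed points. For a given $v$, there are $(D-1)D^{j-1}$ choices of $u$ of length $j\geq1$. Hence
\[
\sum_{k\geq1}\Tr R_k\,z^k=\frac{1-z^2}{1-Dz^2}\sum_{k\geq1}W_kz^k.
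\]
Combining the two formulas gives
\[
\sum_{k\geq1}W_kz^k=\sum_{i=1}^n\left(\frac{1-Dz^2}{1-2\sqrt D\,\lambda_iz+Dz^2}-\frac{1-Dz^2}{1-z^2}\right).
\]
The first fraction equals $1+2\sum_{k\geq1}D^{k/2}T_k(\lambda_i)z^k$, and the second equals $1-(D-1)\sum_{j\geq1}z^{2j}$. Comparing coefficients proves \eqref{eq:trace}.

\begin{thebibliography}{99}

\bibitem{Bor}
A. Borodin (2014). CLT for spectra of submatrices of Wigner random matrices. \emph{Mosc. Math. J.} \textbf{14} 29--38.

\bibitem{Bro}
T. C. Brown (1983). Some Poisson approximations using compensators. \emph{Ann. Probab.} \textbf{11} 726--744.

\bibitem{DJPP}
I. Dumitriu, T. Johnson, S. Pal and E. Paquette (2013). Functional limit theorems for random regular graphs. \emph{Probab. Theory Related Fields} \textbf{156} 921--975.

\bibitem{Fri}
J. Friedman (2008). A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} \textbf{195}.

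\bibitem{GP}
S. Ganguly and S. Pal (2014). The random transposition dynamics on random regular graphs and the Gaussian free field. arXiv:1409.7766.

\bibitem{GS}
A. Gnedin and D. Stark (2022). Random permutations and queues. arXiv:2209.12781.

\bibitem{Joh}
T. Johnson (2014). \emph{Eigenvalue fluctuations for random regular graphs}. Ph.D. thesis, University of Washington. arXiv:1406.7043.

\bibitem{JP}
T. Johnson and S. Pal (2014). Cycles and eigenvalues of sequentially growing random regular graphs. \emph{Ann. Probab.} \textbf{42} 1396--1437. arXiv:1203.1113.

\bibitem{Lig}
T. M. Liggett (1985). \emph{Interacting Particle Systems}. Springer, New York.

\bibitem{LP}
N. Linial and D. Puder (2010). Word maps and spectra of random graph lifts. \emph{Random Structures Algorithms} \textbf{37} 100--135.

\bibitem{Nica}
A. Nica (1994). On the number of cycles of given length of a free word in several random permutations. \emph{Random Structures Algorithms} \textbf{5} 703--730.

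\bibitem{Pit}
J. Pitman (2006). \emph{Combinatorial Stochastic Processes}. Lecture Notes in Math. \textbf{1875}. Springer, Berlin.

\bibitem{Tav}
S. Tavar\'e (1987). The birth process with immigration, and the genealogical structure of large populations. \emph{J. Math. Biol.} \textbf{25} 161--168.

\end{thebibliography}

\end{document}
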